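\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}{Conjecture}
\newtheorem{CLA}{Claim}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Disjoint Quasi-kernels and Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{quasi-kernel} of a digraph is an independent set from which every vertex can be reached in at most two steps. Kostochka, Luo and Shan proved that a source-free $n$-vertex digraph has a quasi-kernel of size at most $n/2$ if its vertex set is the union of two kernel-perfect sets. We prove that such a digraph has two disjoint quasi-kernels, and we determine when the bound $n/2$ is attained. This applies to all source-free $4$-colorable digraphs and answers a question of Langlois, Meunier, Rizzi and Vialette on planar digraphs. More generally, if $m\ge 2r$ and every vertex has an inneighbor in at least $r$ of $m$ given kernel-perfect sets, then there are $m$ quasi-kernels such that each vertex is missed by at least $r$ of them. This is best possible for all $m$ and $r$. We also show that, for every $k\ge3$, each source-free $k$-colorable digraph has $\lceil k/2\rceil$ quasi-kernels with no common vertex, and that fewer do not always suffice. In particular, four is the largest chromatic number that guarantees two disjoint quasi-kernels.
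\end{abstract}

\section{Introduction and notation}

All digraphs are finite and loopless. Antiparallel arcs are allowed, and a digraph without them is an \emph{oriented graph}. Independence, colorings and planarity refer to the underlying graph. We write $[k]=\{1,\dots,k\}$.

For a vertex $v$ of a digraph $D$, the set $N_D^+[v]$ consists of $v$ and its outneighbors, and $N_D^-[v]$ consists of $v$ and its inneighbors. For $X\subseteq V(D)$, put
$$
N_D^+[X]=\bigcup_{x\in X}N_D^+[x],\qquad N_D^+(X)=N_D^+[X]\setminus X .
$$
The set $X$ is \emph{dominating} if $N_D^+[X]=V(D)$. A \emph{source} is a vertex with no inneighbor, and $D$ is \emph{source-free} if it has no source. Let $\dist_D(X,v)$ be the least length of a directed path from $X$ to $v$; it is infinite if there is no such path. A \emph{kernel} is an independent dominating set. A \emph{quasi-kernel} is an independent set $K$ with $\dist_D(K,v)\le2$ for all $v\in V(D)$. Some of the papers cited below use the opposite convention, and we quote them with all arcs reversed.

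A set $X\subseteq V(D)$ is \emph{kernel-perfect} if $D[Y]$ has a kernel for every $Y\subseteq X$. By the following classical theorem, the union of any two independent sets is kernel-perfect.

\begin{THM}[Richardson~\cite{Ric}]\label{richardson}
If $D[X]$ contains no directed cycle of odd length, then $X$ is kernel-perfect.
\end{THM}

Quasi-kernels always exist, as Chv\'atal and Lov\'asz~\cite{CL} showed in 1974. Much of the later work on them concerns the Small Quasi-kernel Conjecture, posed by P.~L.~Erd\H{o}s and L.~A.~Sz\'ekely in 1976.

\begin{CON}[Erd\H{o}s--Sz\'ekely, see~\cite{Survey}]\label{ESC}
Every source-free $n$-vertex digraph has a quasi-kernel with at most $n/2$ vertices.
\end{CON}

For arbitrary source-free digraphs, Wang and Chen~\cite{WC} recently obtained the bound $n-\Omega(n^{4/5})$. Kostochka, Luo and Shan proved Conjecture~\ref{ESC} for $4$-colorable digraphs by means of the following theorem, which allows sources.

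\begin{THM}[Kostochka, Luo and Shan~\cite{KLS}]\label{KLS}
Let $S$ be the set of sources of an $n$-vertex digraph $D$. If $V(D)\setminus N_D^+[S]$ is the union of two kernel-perfect sets, then some quasi-kernel of $D$ has at most $\frac12(n+|S|-|N_D^+(S)|)$ vertices.
\end{THM}

Ai, Liu and Peng~\cite{ALP} proved the bound $(1-1/k)n$ for source-free digraphs covered by $k\ge2$ kernel-perfect sets. Ai, Gutin, Liu and Meng~\cite{AGLM} then proved a transfer theorem: for $0<\theta\le1/2$, a source-free digraph has a quasi-kernel of size at most $(1-\theta)n$ if, for every nonnegative vertex weighting, some quasi-kernel $K$ has at least a $\theta$-fraction of the weight in $N_D^+[K]$.

These results produce a single small quasi-kernel. Gutin, Koh, Tay and Yeo conjectured in 2001 that every source-free digraph has two \emph{disjoint} quasi-kernels. They later refuted this with a $14$-vertex example containing an orientation of $K_7$~\cite{GKTY}. Heard and Huang~\cite{HH} proved that two disjoint quasi-kernels do exist in source-free semicomplete multipartite, quasi-transitive and locally semicomplete digraphs. Langlois, Meunier, Rizzi and Vialette~\cite{LMRV} showed that deciding their existence is NP-complete. In view of Theorem~\ref{KLS}, they asked whether every source-free planar digraph has two disjoint quasi-kernels.

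Our main theorem both weakens the hypothesis and strengthens the conclusion of Theorem~\ref{KLS}. Lists of sets may contain repetitions.

\begin{THM}\label{main}
Let $m$ and $r$ be positive integers with $m\ge2r$, and let $S$ be the set of sources of a digraph $D$. Let $V_1,\dots,V_m\subseteq V(D)\setminus N_D^+[S]$ be kernel-perfect sets such that every vertex $v$ with $\dist_D(S,v)\ge3$ has an inneighbor in $V_i$ for at least $r$ indices $i$. Then $D$ has quasi-kernels $K_1,\dots,K_m$ such that every vertex outside $S$ lies in at most $m-r$ of them.
\end{THM}

A vertex $v$ with $\dist_D(S,v)\ge3$ has an inneighbor outside $N_D^+[S]$. Hence the hypothesis holds whenever every vertex of $V(D)\setminus N_D^+[S]$ lies in at least $r$ of the sets $V_i$. For $m=2$ and $r=1$ we obtain the following.

\begin{COR}\label{two}
Under the hypothesis of Theorem~\ref{KLS}, $D$ has quasi-kernels $K_1,K_2$ with $K_1\cap K_2=S$. If moreover $S=\emptyset$, then $D$ has a quasi-kernel of size less than $n/2$, unless $D$ is a disjoint union of directed $2$- and $4$-cycles.
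\end{COR}

Both quasi-kernels avoid $N_D^+(S)$, so $|K_1|+|K_2|\le n+|S|-|N_D^+(S)|$, and Theorem~\ref{KLS} follows. For bipartite digraphs without directed $2$- and $4$-cycles, the strict inequality is due to Spiro~\cite{Spi}.

\begin{COR}\label{color}
Let $D$ be a source-free $k$-colorable digraph.
\begin{itemize}
\item[\rm(a)] If $k\ge3$, then $D$ has $\lceil k/2\rceil$ quasi-kernels with no common vertex.
\item[\rm(b)] If $k\ge4$, then $D$ has $k$ quasi-kernels such that every vertex lies in at most $k-2$ of them.
\end{itemize}
\end{COR}

Part (a) and the Four Color Theorem~\cite{AH,AHK} answer the question in~\cite{LMRV}: \emph{every source-free planar digraph has two disjoint quasi-kernels}. Part (b) gives a quasi-kernel of size at most $(1-2/k)n$; this numerical consequence can also be deduced from~\cite{AGLM}.

The conclusion of Theorem~\ref{main} fails for the directed $2$-cycle if $m<2r$. In the whole range $m\ge2r$, the number $m-r$ cannot be lowered, even if the sets $V_i$ are acyclic and cover each vertex $r$ times.

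\begin{THM}\label{sharp}
For all positive integers $m$ and $r$ with $m\ge2r$, there is a source-free oriented graph $D$ with the following properties. Some $m$ acyclic sets cover each vertex of $D$ at least $r$ times, and for any $m$ quasi-kernels of $D$, some vertex lies in at least $m-r$ of them.
\end{THM}

The examples for Theorem~\ref{sharp} contain large tournaments, so they do not show how many colors can be allowed. By a different construction, we prove that Corollary~\ref{color}(a) is also best possible for every $k\ge3$.

\begin{THM}\label{chrom}
For every $t\ge1$, there is a source-free $(2t+1)$-colorable oriented graph in which any $t$ quasi-kernels have a common vertex.
\end{THM}

Thus all source-free $k$-colorable digraphs have two disjoint quasi-kernels if and only if $k\le4$. We do not decide whether Conjecture~\ref{ESC} holds for $5$-colorable digraphs. Theorem~\ref{chrom} shows that it cannot be proved for them by finding two disjoint quasi-kernels.

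Section~\ref{sec2} contains the proofs of Theorem~\ref{main} and its corollaries. Theorems~\ref{sharp} and~\ref{chrom} are proved in Sections~\ref{sec3} and~\ref{sec4}.

\section{Proof of Theorem~\ref{main} and its corollaries}\label{sec2}

We use the greedy extension of kernel-perfect sets from~\cite{KLS} and~\cite{ALP} in the following form.

\begin{LEM}\label{extend}
Let $U,W\subseteq V(D)$, where $W$ is kernel-perfect. Then there is a kernel-perfect set $W'$ such that
$$
W\subseteq W'\subseteq W\cup\bigl(U\setminus N_D^+[W]\bigr)\qquad\text{and}\qquad U\subseteq N_D^+[W'].
$$
\end{LEM}

\begin{proof}
If $v\notin N_D^+[W]$, then $W\cup\{v\}$ is kernel-perfect. Indeed, if $v\in Y\subseteq W\cup\{v\}$, then adding $v$ to a kernel of $D[Y\setminus N_D^+[v]]$ gives a kernel of $D[Y]$. So we may keep adding vertices of $U$ that lie outside the closed outneighborhood of the current set, one at a time, until there are none.
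\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z=V(D)\setminus N_D^+[S]$ and $U=\{v:\dist_D(S,v)\ge3\}$, so that $U\subseteq Z$. By Lemma~\ref{extend}, we may enlarge the sets $V_i$ within $Z$ and assume that $U\subseteq N_D^+[V_i]$ for each $i$. Let
$$
P_i=\{v\in U: v\text{ has no inneighbor in }V_i\}.
$$
Then $P_i\subseteq V_i$, and hence $P_i$ is independent.

Call a list of $m$ independent subsets of $Z$ \emph{good} if every vertex lies in at most $m-r$ of them. By hypothesis, $(P_1,\dots,P_m)$ is good. For $i=1,\dots,m$ in turn, we replace $P_i$ by a set $Q_i$ so that the list stays good and
\begin{equation}\label{reach}
\dist_D(Q_i,v)\le2\quad\text{for every }v\in U.
\end{equation}

Suppose that $(Q_1,\dots,Q_{i-1},P_i,\dots,P_m)$ is good. Let $E$ be the set of vertices that lie in exactly $m-r$ of the $m-1$ sets
$$
Q_1,\dots,Q_{i-1},P_{i+1},\dots,P_m .
$$
Since $2(m-r)>m-1$, any two vertices of $E$ lie together in one of these sets. Therefore $E$ is independent. Also, $E\cap P_i=\emptyset$ because the list is good. So each vertex of $E\cap U$ has an inneighbor in $V_i$, and this inneighbor is not in the independent set $E$. Thus
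\begin{equation}\label{avoid}
E\cap U\subseteq N_D^+[V_i\setminus E].
\end{equation}

Apply Lemma~\ref{extend} to $U$ and $W=V_i\setminus E$. The resulting set $W'$ is contained in $Z$, and by~\eqref{avoid} it is disjoint from $E$. Let $Q_i$ be a kernel of $D[W']$. Then~\eqref{reach} holds, since $U\subseteq N_D^+[W']$ and $W'\subseteq N_D^+[Q_i]$. As $Q_i\cap E=\emptyset$, the list stays good when $Q_i$ replaces $P_i$.

After the last step, put $K_i=S\cup Q_i$ for each $i$. No arc enters $S$ and no arc goes from $S$ to $Z$, so $K_i$ is independent. Every vertex outside $U$ is within distance $2$ from $S$. Together with~\eqref{reach}, this shows that $K_i$ is a quasi-kernel. Since $(Q_1,\dots,Q_m)$ is good, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{two}]
Every quasi-kernel contains $S$, so the first statement follows from Theorem~\ref{main} with $m=2$ and $r=1$.

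Suppose that $S=\emptyset$ and that every quasi-kernel has at least $n/2$ vertices. Then $K_1$ and $K_2$ partition $V(D)$ into independent sets of size $n/2$, and every vertex has an inneighbor in the other part. Let $x\in K_1$. If every vertex of $K_2$ had an inneighbor in $K_1\setminus\{x\}$, then $K_1\setminus\{x\}$ would be a smaller quasi-kernel. Hence $x$ is the only inneighbor of some vertex $f(x)$. The same holds for $x\in K_2$.

The map $f:V(D)\to V(D)$ is injective, so it is a permutation, and the arcs of $D$ are exactly the pairs $xf(x)$. Thus $D$ is a disjoint union of directed cycles, all of even length. A directed cycle of even length $\ell\ge6$ has a quasi-kernel of size $\ell/2-1$, whose consecutive vertices are at distances $3,3,2,\dots,2$. So all the cycles have length $2$ or $4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{color}]
Let $C_1,\dots,C_k$ be the color classes, with indices taken modulo $k$. By Theorem~\ref{richardson}, each set $C_i\cup C_j$ is kernel-perfect. For (a), apply Theorem~\ref{main} with $m=\lceil k/2\rceil$, $r=1$ and $V_i=C_{2i-1}\cup C_{2i}$. For (b), apply it with $m=k$, $r=2$ and $V_i=C_i\cup C_{i+1}$.
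\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{sec3}

Both of our constructions end with an operation used in~\cite{GKTY}. Given a digraph $H$, form $H^*$ by adding a new vertex $v'$ and the arc $vv'$ for each $v\in V(H)$. If $H$ is a source-free oriented graph, then so is $H^*$. The only vertices that reach $v'$ in at most two steps are $v'$ and the vertices of $N_H^-[v]$. Hence, for every quasi-kernel $K$ of $H^*$ and every $v\in V(H)$,
\begin{equation}\label{pendant}
v\notin N_H^+[K\cap V(H)]\quad\text{implies}\quad v'\in K.
\end{equation}

We choose $H$ by a variant of the random tournament argument of Erd\H{o}s~\cite{Erd}. Let $N>m$ be large and let $V(H)=\mathbb Z_{mN}$. Include the arc $xy$ whenever $y-x\in\{1,\dots,rN-1\}$. Since $m\ge2r$, this creates no antiparallel arcs. Orient all remaining pairs independently and uniformly at random. Then $H$ is a source-free tournament. The $m$ intervals
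$$
\{iN,iN+1,\dots,iN+rN-1\},\qquad i\in[m],
$$
are acyclic and cover each vertex of $H$ exactly $r$ times. Adding all vertices $v'$ to each interval gives $m$ acyclic sets that cover each vertex of $H^*$ at least $r$ times.

Fix a sequence $x_1,\dots,x_m$ of vertices of $H$. Call $y\in V(H)$ a \emph{witness} for it if $y\in N_H^+[x_i]$ for at most $r$ indices $i$. Let
$$
J(y)=\bigl\{i\in[m]: y-x_i\in\{0,\dots,rN-1\}\bigr\}.
$$
Since $\sum_y|J(y)|=mrN$, at least $mN/(r+1)\ge N$ vertices $y$ satisfy $|J(y)|\le r$. At least $N-m$ of them are different from all the $x_i$. For such a vertex $y$ and for $i\notin J(y)$, the arc $yx_i$ is present either by construction or with probability $1/2$. So $y$ is a witness with probability at least $2^{-m}$. These events depend on disjoint sets of pairs and are therefore independent. The probability that some sequence has no witness is thus at most
$$
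(mN)^m\,(1-2^{-m})^{N-m},
$$
which is less than $1$ for large $N$. Fix $H$ so that every sequence has a witness.

Let $K_1,\dots,K_m$ be quasi-kernels of $D=H^*$. The new vertices have no outneighbors and $H$ is a tournament, so each $K_i$ contains exactly one vertex $x_i$ of $H$. If $y$ is a witness for $x_1,\dots,x_m$, then by~\eqref{pendant}, $y'$ lies in at least $m-r$ of the sets $K_i$. \qed

\section{Proof of Theorem~\ref{chrom}}\label{sec4}

The main step is a statement about dominating sets.

\begin{LEM}\label{dom}
For every $t\ge0$, there is a $(2t+1)$-colorable oriented graph $H_t$ in which no union of $t$ independent sets is dominating.
\end{LEM}

\begin{proof}
We use induction on $t$, starting with a single vertex for $H_0$. Let $t\ge1$ and $k=2t+1$, and suppose that $H_0,\dots,H_{t-1}$ are given.

A \emph{colored digraph} is an oriented graph $L$ together with a proper coloring $c:V(L)\to[k]$. A \emph{system} of $L$ is a list $I_1,\dots,I_t$ of independent sets, possibly empty, whose union $I$ is dominating. We must find a colored digraph with no system. To do so, we assign bounded ranks to the vertices of $I$, and then build digraphs that force ever higher ranks.

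Given a system of $L$, a set $X\subseteq V(L)$ and a set of colors $\Gamma\subseteq[k]$, let $\nu(X,\Gamma)$ be the number of indices $i$ such that $I_i$ contains a vertex of $X$ with color in $\Gamma$. For $A\subseteq B\subseteq[k]$, say that $X$ \emph{supports} $(A,B)$ if
$$
2\nu(X,\Gamma)\ge|\Gamma\cap A|+|\Gamma\cap B|\quad\text{for every }\Gamma\subseteq[k].
$$
Informally, each color in $A$ accounts for one of the sets $I_i$, and each color in $B\setminus A$ accounts for half of one. Taking $\Gamma=[k]$, we see that every supported pair satisfies
\begin{equation}\label{small}
|A|+|B|\le2t=k-1.
\end{equation}
A vertex $s$ has \emph{type} $(A,B)$ if $s\in I$, $c(s)\in A$, and $N_L^-[s]$ supports $(A,B)$. A vertex may have several types. The \emph{rank} of $(A,B)$ is $k|B|+|A|$.

Let $F$ be a nonempty proper subset of $[k]$. For each nonempty $\Gamma\subseteq F$, take a copy of $H_j$ with $j=\lceil|\Gamma|/2\rceil-1$, and color it properly with colors from $\Gamma$. This is possible because $j\le t-1$ and $2j+1\le|\Gamma|$. Let $G_F$ be the disjoint union of these colored copies. In the first two claims, a colored digraph $L$ and a system of $L$ are fixed.

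\begin{CLA}\label{free}
Suppose that $X$ induces a copy of $G_F$, with its coloring, and that no arc goes from $I\setminus X$ to $X$. Then $X$ supports $(\emptyset,F)$.
\end{CLA}

Let $\Gamma\subseteq[k]$. We may assume that $\Gamma\cap F\ne\emptyset$. Consider the copy of $H_j$ that corresponds to $\Gamma\cap F$. It is dominated by the vertices of $I$ that it contains, so it meets at least $j+1\ge|\Gamma\cap F|/2$ of the sets $I_i$. All its colors are in $\Gamma$. This proves Claim~\ref{free}.

\begin{CLA}\label{inherit}
Suppose that $X$ supports $(A,B)$, that $y\in I$, and that every vertex of $X$ with color different from $c(y)$ is an inneighbor of $y$. Then $y$ has type $(A\cup\{c(y)\},B\cup\{c(y)\})$.
\end{CLA}

Let $\Gamma\subseteq[k]$ and $\Gamma'=\Gamma\setminus\{c(y)\}$. Each set $I_i$ counted by $\nu(X,\Gamma')$ contains an inneighbor of $y$ with color in $\Gamma'$. So it is counted by $\nu(N_L^-[y],\Gamma)$, and it does not contain $y$. If $c(y)\notin\Gamma$, the required inequality follows at once. If $c(y)\in\Gamma$, then a set $I_i$ containing $y$ is counted as well, and
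$$
2\nu(N_L^-[y],\Gamma)\ge2\nu(X,\Gamma')+2\ge(|\Gamma'\cap A|+1)+(|\Gamma'\cap B|+1).
$$
This proves Claim~\ref{inherit}.

\begin{CLA}\label{climb}
For every integer $p\ge0$, there is a colored digraph $L_p$ such that, for every system of $L_p$, some vertex has a type of rank at least $p$.
\end{CLA}

We use induction on $p$. Let $L_0$ be a single vertex of color $1$. In every system, this vertex has type $(\{1\},\{1\})$.

Given $L=L_p$, consider all triples $(s,A,B)$ such that $s\in V(L)$, $c(s)\in A\subseteq B\subseteq[k]$, and $(A,B)$ has rank $p$ and satisfies~\eqref{small}. For each triple, add a new copy of $G_{[k]\setminus A}$ on a vertex set $X=X(s,A,B)$ and a new copy of $G_{[k]\setminus\{c(s)\}}$ on a vertex set $Y=Y(s,A,B)$. Then add
\begin{itemize}
\item all arcs from $N_L^-[s]$ to $X$ whose ends have different colors;
\item all arcs from $X$ to $Y$ whose ends have different colors;
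\item all arcs from $Y$ to $s$.
\end{itemize}
The resulting digraph $L_{p+1}$ is properly colored and has no antiparallel arcs. Suppose, for a contradiction, that it has a system $I_1,\dots,I_t$ in which no vertex has a type of rank greater than $p$.

\medskip
{\bf Case 1:} $I\cap V(L)$ is not dominating in $L$. Choose $s\in V(L)$ with $N_L^-[s]\cap I=\emptyset$. Since $I$ is dominating in $L_{p+1}$, there are a triple $(s,A,B)$ and a vertex $y\in I\cap Y(s,A,B)$. All arcs entering $X=X(s,A,B)$ start in $N_L^-[s]$. So by Claim~\ref{free}, $X$ supports $(\emptyset,[k]\setminus A)$. By Claim~\ref{inherit}, $y$ has type
$$
\bigl(\{c(y)\},\ ([k]\setminus A)\cup\{c(y)\}\bigr).
$$
By~\eqref{small}, $k-|A|\ge|B|+1$. Hence this type has rank at least $k(|B|+1)+1>p$, a contradiction.

\medskip
{\bf Case 2:} $I\cap V(L)$ is dominating in $L$. Then the sets $I_i\cap V(L)$ form a system of $L$. In this system, some vertex $s$ has a type $(A,B)$ of rank at least $p$. Since $N_L^-[s]\subseteq N_{L_{p+1}}^-[s]$, the vertex $s$ also has this type in $L_{p+1}$, so the rank is exactly $p$. Thus $(s,A,B)$ is one of our triples. Let $X$ and $Y$ be its two sets.

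Suppose that there is a vertex $x\in I\cap X$. By Claim~\ref{inherit}, applied to the set $N_L^-[s]$, the vertex $x$ has type $(A\cup\{c(x)\},B\cup\{c(x)\})$. As $c(x)\notin A$, this type has rank greater than $p$, which is impossible. Hence $I\cap X=\emptyset$.

All arcs entering $Y$ start in $X$. So by Claim~\ref{free}, $Y$ supports $(\emptyset,[k]\setminus\{c(s)\})$. In particular, $\nu(Y,[k])\ge(k-1)/2=t$. Thus each of $I_1,\dots,I_t$ contains an inneighbor of $s$. But one of these independent sets contains $s$, a contradiction. This proves Claim~\ref{climb}.

\medskip
No type has rank greater than $k^2+k$. Therefore $L_{k^2+k+1}$ has no system, and we take it as $H_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chrom}]
Let $H$ be a smallest induced subdigraph of $H_t$ in which no union of $t$ independent sets is dominating. Suppose that $H$ has a source $v$. By minimality, $H-N_H^+[v]$ has $t$ independent sets whose union is dominating. Adding $v$ to one of them gives such sets in $H$, a contradiction. So $H$ is source-free, and $H^*$ is a source-free $(2t+1)$-colorable oriented graph.

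Let $K_1,\dots,K_t$ be quasi-kernels of $H^*$. By the choice of $H$, some vertex $v\in V(H)$ lies in none of the sets $N_H^+[K_i\cap V(H)]$. By~\eqref{pendant}, $v'\in K_1\cap\dots\cap K_t$.
\end{proof}

\end{document}
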